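\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Csg}{C_{\mathrm{sg}}}
\newcommand{\da}{^{\downarrow}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Optimal bounds for semi-greedy bases]{Optimal bounds for semi-greedy Markushevich bases in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bern\'a recently found a semi-greedy Markushevich basis of a quasi-Banach
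space which is not quasi-greedy. We show that such a basis can be bidemocratic
and have semi-greedy constant $1+\varepsilon$. This is optimal: a basis has
semi-greedy constant $1$ after renorming if and only if it is almost greedy.
We also prove that the Lebesgue constants of every semi-greedy Markushevich
basis are $o(m)$, that this rate cannot be improved, and that $3$ is the least
semi-greedy constant which allows nearly linear growth. No counterexample
exists in a space with the bounded approximation property.
\end{abstract}
\maketitle

\section{Introduction}

There are two natural ways to approximate a vector once its $m$ largest
coordinates have been located. We may keep those coordinates as they are, or
replace them by the best coefficients on the same support. Almost greedy bases
are those for which the first procedure works well, and semi-greedy bases are
those for which the second one does. The general theory can be found in
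\cite{AABW}.

The two classes often coincide. This was proved for Schauder bases of Banach
spaces in \cite{DKK}, assuming finite cotype, and in \cite{Berna19} without
that assumption. It was extended to Markushevich bases of Banach spaces in
\cite{BL} and to Schauder bases of quasi-Banach spaces in \cite{BCH}. The
remaining case, raised in \cite{AAT,Garcia}, was settled by Bern\'a
\cite{Berna26}, who constructed a semi-greedy Markushevich basis which is not
quasi-greedy. His estimate for the semi-greedy constant is
$\Csg\le3+\varepsilon$. His greedy remainders of order $m$ grow like $\log m$,
and they come from a failure of superdemocracy. Afterwards, Ansorena,
Berasategui and Marcos \cite{ABM} obtained a superdemocratic semi-greedy system
which is not quasi-greedy, but that system is not total.

Our purpose is to find the limits of this phenomenon. We ask how small the
semi-greedy constant of a counterexample can be, how large its greedy
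remainders can be, and which spaces can contain it.

We first describe the ideas. The proof in \cite{Berna26} moves all the
coefficients of a competitor to the greedy set, and this costs a factor $3$. If
vectors with constant coefficients are cheap for every choice of signs, it is
enough to move a small proportion of the coefficients. The obstruction to
quasi-greediness must then be spread over many scales, and we achieve this by
replacing the logarithm with slowly moving periodic curves. In the opposite
direction, Ramsey's theorem shows that the balanced vectors
$\sum_{n\in A}e_n-\sum_{n\in B}e_n$, $|A|=|B|$, are cheap along a subsequence
of \emph{every} semi-greedy basis. Thus the mechanism of \cite{Berna26} is
always present, and it yields general upper bounds.

In what follows, a \emph{basis} is a seminormalized, $M$-bounded Markushevich
basis over $\F=\mathbb R$ or $\mathbb C$. Our main result is the following.

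\begin{theorem}\label{thm:A}
There is a nonlocally convex quasi-Banach sequence space $X\subset\ell_1$ whose
canonical vectors form a basis with the following properties.
\begin{enumerate}
\item For every $0<p<1$ and $\varepsilon>0$, there is an equivalent permutation
invariant $p$-norm on $X$ for which
\[
 \Csg\le1+\varepsilon,\qquad
 \Big\|\sum_{n\in A}\zeta_ne_n\Big\|=|A|,\qquad
 \Big\|\sum_{n\in A}\zeta_ne_n^*\Big\|=1
\]
whenever $A\ne\emptyset$ is finite and $|\zeta_n|=1$. In particular, the basis
is bidemocratic.
\item The basis is not quasi-greedy.
\item No infinite subsequence is a Schauder basic sequence in any order, and
$X$ does not embed in a space with the bounded approximation property.
\end{enumerate}
\end{theorem}

The next theorem shows that $\varepsilon$ cannot be removed and that every
counterexample satisfies (3). We say that $X$ is \emph{finitely normed} if, for
some $0<p\le1$, there are operators $T_i$ from $X$ to finite-dimensional
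$p$-normed spaces such that $\sup_i\|T_ix\|$ is equivalent to $\|x\|$. Banach
spaces are finitely normed by the Hahn--Banach theorem. So is every subspace of
a quasi-Banach space with the bounded approximation property: take the
approximating operators as the $T_i$.

\begin{theorem}\label{thm:B}
Let $(e_n)$ be a basis of a quasi-Banach space $X$.
\begin{enumerate}
\item The basis is almost greedy if and only if it is semi-greedy with $\Csg=1$
for some equivalent quasi-norm.
\item Suppose that the basis is semi-greedy. If $X$ is finitely normed, or if
some infinite subsequence is a Schauder basic sequence in some order, then the
basis is almost greedy.
\end{enumerate}
\end{theorem}

Part (1) answers Question~5 of \cite{Garcia}, which asks whether semi-greedy
bases can be renormed to have constant $1$. They can exactly when they are
almost greedy, and hence not always. Bi-monotone bases with $\Csg=1$ were
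studied in \cite{BGG}. Part (2) contains the implications proved in \cite{BL}
and \cite{BCH}, and it also covers arbitrary bases of $\ell_p$, $0<p<1$.

Finally, let $\mathbf g_m\le\mathbf L_m$ be the quasi-greedy and Lebesgue
constants, defined in Section~\ref{sec:prelim}. For a general basis of a
$p$-Banach space one only has $\mathbf L_m=O(m^{1/p})$.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Every semi-greedy basis of a quasi-Banach space satisfies
$\mathbf L_m=o(m)$. If $\Csg<3$, then $\mathbf L_m=O(m^\beta)$ for every
$\beta>\log_2\frac{\Csg+1}2$.
\item Let $0<\beta\le1$ and let $(\delta_m)$ be a positive null sequence. There
is a basis with
\[
 \Csg\le3,\qquad \limsup_{m\to\infty}\frac{\mathbf g_m}{\delta_mm^\beta}=\infty,
\]
in a quasi-Banach space which has an equivalent $p$-norm for every $0<p<1$. For
each $C>(1+2\beta)\beta^{-\beta}$ there is an equivalent quasi-norm for which
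$\Csg\le C$.
\end{enumerate}
\end{theorem}

Taking $\beta=1$, we see that the rate $o(m)$ and the threshold $3$ are both
optimal. Letting $\beta\to0$, we see that power growth occurs for every
constant larger than $1$. We do not determine the exact exponent when
$1<\Csg<3$; see Remark~\ref{rem:exponent}.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation,
and Sections~\ref{sec:periodic} and~\ref{sec:large} contain the two
constructions. Section~\ref{sec:transfer} studies transfers of coefficients in
an arbitrary semi-greedy basis. These are applied to the Lebesgue constants in
Section~\ref{sec:growth} and to almost greediness in Section~\ref{sec:ag},
where the three theorems are deduced. Section~\ref{sec:further} closes with two
remarks.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Quasi-norms and bases}

A $p$-norm is a quasi-norm whose $p$th power is subadditive. It is continuous,
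which a general quasi-norm need not be. The Aoki--Rolewicz theorem \cite{KPR}
states that a quasi-norm $Q$ with $Q(x+y)\le2^{1/p-1}(Q(x)+Q(y))$ is equivalent
to a $p$-norm. Whenever $Q$ is equivalent to a $p$-norm, its \emph{$p$-envelope}
\[
 N(x)=\inf\Big\{\Big(\sum_iQ(x^{i})^p\Big)^{1/p}:x=\sum_ix^{i}\Big\},
\]
where the sums are finite, is an equivalent $p$-norm. It satisfies $N\le Q$ and
is invariant under the linear surjective isometries of $Q$.

We use the completeness argument of \cite{Berna26} in the following form. Let
$V$ be a Banach space and let $Q\ge\|\cdot\|_V$ be a lower semicontinuous
function on $V$ which is a quasi-norm on the vector space $\{Q<\infty\}$. Then
this space is complete. Indeed, a $Q$-Cauchy sequence $(z^j)$ has a limit $z$
in $V$, and $Q(z^j-z)\le\liminf_kQ(z^j-z^k)$.

Thus a basis of $X$ is a biorthogonal system $(e_n,e_n^*)$ such that both
sequences are bounded, the linear span $c_{00}$ of $(e_n)$ is dense, and
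$(e_n^*)$ separates points. We write $x_n=e_n^*(x)$. The sequence $(x_n)$
belongs to $c_0$, and $(x_n\da)$ is the nonincreasing rearrangement of its
modulus. For $A$ finite, $E_A$ is the span of $(e_n)_{n\in A}$ and $P_A$ is the
coordinate projection onto it. For a family $\zeta$ of unimodular scalars and
$y\in c_{00}$, put
\[
 \one_{\zeta A}=\sum_{n\in A}\zeta_ne_n,\qquad \one_A=\sum_{n\in A}e_n,\qquad
 u_A=\frac{\one_A}{|A|},\qquad S(y)=\sum_ny_n.
\]
Every real $v\in E_A$ with $\|v\|_\infty\le1$ has the form
$\sum_{i\ge1}2^{-i}\one_{\zeta^iA}$. Hence, for a $p$-norm $N$,
\begin{equation}\label{eq:signs}
 N(v)\le K_p\|v\|_\infty\sup_\zeta N(\one_{\zeta A}),\qquad v\in E_A.
\end{equation}
The notation $a\lesssim b$ means that $a\le Kb$, where $K$ depends only on the
basis and on the quasi-norms involved.

\subsection{Greedy approximation}

A finite set $A$ is \emph{greedy} for $x$ if $|x_n|\ge|x_j|$ for $n\in A$ and
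$j\notin A$. Let $\sigma_m(x)$ be the infimum of $\|x-y\|$ over all
$y\in c_{00}$ with $|\supp y|\le m$. We denote by $\mathbf g_m$ and
$\mathbf L_m$ the least constants such that
\[
 \|x-P_Ax\|\le\mathbf g_m\|x\|,\qquad
 \|x-P_Ax\|\le\mathbf L_m\sigma_{|A|}(x)
\]
whenever $A$ is greedy for $x$ and $|A|\le m$. The basis is \emph{quasi-greedy}
if $(\mathbf g_m)$ is bounded. It suffices to check this on $c_{00}$, because
approximants of $x$ can be slightly perturbed on $A$ so that $A$ stays greedy.
The basis is \emph{almost greedy} if $\|x-P_Ax\|\lesssim\|x-P_Bx\|$ for $A$
greedy and $|B|\le|A|$. By \cite[Theorem~6.3]{AABW}, this holds if and only if
it is quasi-greedy and \emph{democratic}, that is,
$\|\one_A\|\lesssim\|\one_B\|$ for $|A|\le|B|$. It is \emph{bidemocratic} if
$\|\one_{\zeta A}\|\,\|\sum_{n\in B}\zeta_n'e_n^*\|\lesssim m$ for
$|A|,|B|\le m$.

The basis is \emph{semi-greedy} if there is $C\ge1$ such that
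\[
 \inf_{z\in E_A}\|x-z\|\le C\sigma_{|A|}(x)
\]
whenever $A$ is greedy for $x$. The least such $C$ is $\Csg$.

We call $(x,A,r,B)$ a \emph{configuration} if $A$ is greedy for $x$, $|B|=|A|$
and $x-r\in E_B$. To prove $\Csg\le C$, it is enough to find, for every
configuration, a vector $r'\in x+E_A$ with $\|r'\|\le C\|r\|$. We always write
\[
 A'=A\setminus B,\qquad B'=B\setminus A,\qquad l=|A'|=|B'|.
\]
If $l=0$ we can take $r'=r$. If $l\ge1$, then $x=r$ on $A'$, and so
\begin{equation}\label{eq:t}
 |x_j|\le t:=\min_{n\in A'}|r_n|\le r_l\da,\qquad j\notin A.
\end{equation}

\section{The periodic quasi-Banach space}\label{sec:periodic}

The functional of \cite{Berna26} is a truncated version of the one used by Ribe
\cite{Ribe}. Following Kalton and Peck \cite{KP}, we compose the logarithm with
Lipschitz functions. Here these functions are bounded and vector valued.

For $k\ge1$, put $d_k=2^{k^2}$ and $p_k=k/(k+1)$. A vector $a$ with at most $n$
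nonzero entries satisfies $\|a\|_{p_k}\le n^{1/k}\|a\|_1$. In particular,
$\|a\|_{p_k}\le2^k\|a\|_1$ on $\F^{d_k}$. Let $T_1=2$ and $T_{k+1}=2d_kT_k$, so
that $T_k\ge2^k$. Define $v_k:\mathbb R\to\mathbb R^{d_k}$ to be affine on each
interval $[jT_k,(j+1)T_k]$, with $v_k(jT_k)$ equal to the unit vector of index
$j$ modulo $d_k$. This curve has period $d_kT_k$, it is $2/T_k$-Lipschitz for
the $\ell_1$-norm, and $\|v_k(s)\|_1=1$, $\|v_k(s)\|_{p_k}\le2$. For
$x\in\ell_1$, set
\begin{gather*}
 F_{k,s}(x)=\sum_{x_n\ne0}x_nv_k(s+\log_2|x_n|),\qquad
 H_k(x)=\sup_{s\in\mathbb R}\|F_{k,s}(x)\|_{p_k},\\
 Q(x)=\max\Big\{\|x\|_1,\ \frac12\sup_kH_k(x)\Big\}.
\end{gather*}
The supremum over $s$ makes $H_k$ homogeneous. Also, $H_k(x)\le2^k\|x\|_1$ and
$Q(\one_{\zeta A})=|A|$.

\begin{proposition}\label{prop:space1}
The set $Y=\{x\in\ell_1:Q(x)<\infty\}$ is a quasi-Banach space under $Q$, and it
has an equivalent $p$-norm for every $0<p<1$. The canonical vectors form a basis
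of their closed span $X$ in $Y$, and permutations act isometrically on $X$.
\end{proposition}

\begin{proof}
For $0<|z|\le R$,
\[
 \|zv_k(s+\log_2|z|)-zv_k(s+\log_2R)\|_1
 \le\frac2{T_k}|z|\log_2\frac R{|z|}\le\frac{4R}{3T_k}.
\]
Apply this to $x_n$, $y_n$ and $x_n+y_n$, with $R=|x_n|+|y_n|$, and sum over
$n$. We obtain
\[
 \|F_{k,s}(x+y)-F_{k,s}(x)-F_{k,s}(y)\|_1\le\frac4{T_k}(\|x\|_1+\|y\|_1).
\]
Since $T_k\ge2^k$, it follows that
\[
 H_k(x+y)\le3^{1/k}\big(H_k(x)+H_k(y)+4\|x\|_1+4\|y\|_1\big).
\]
For each $j$, the function $\|x\|_1+j^{-1}\sup_{k\ge j}H_k(x)$ is equivalent to
$Q$ and satisfies the quasi-triangle inequality with constant $3^{1/j}(1+4/j)$.
These constants tend to $1$, so the Aoki--Rolewicz theorem applies for every
$p<1$.

The $n$th term of $F_{k,s}(x)$ is continuous in $x_n$ and has $\ell_1$-norm
$|x_n|$. Hence $F_{k,s}$ is continuous on $\ell_1$, $Q$ is lower semicontinuous,
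and $Y$ is complete. The other assertions follow from $Q\ge\|\cdot\|_1$,
$Q(e_n)=1$ and the symmetry of the definition.
\end{proof}

\begin{proposition}\label{prop:sg1}
For $0<p<1$ and $\varepsilon>0$, the space $X$ has an equivalent $p$-norm as in
Theorem~\ref{thm:A}(1).
\end{proposition}

\begin{proof}
Let $N$ be the $p$-envelope of $Q$ on $X$, so that $\|\cdot\|_1\le N\le Q$. For
$0<\theta<1$, define
\[
 \|x\|^p=(1-\theta)\|x\|_1^p+\theta N(x)^p.
\]
This permutation invariant $p$-norm dominates $\|\cdot\|_1$ and satisfies
$\|\one_{\zeta A}\|=|A|$. This gives the two identities in the statement.

Fix $0<\delta<1$ and a configuration with $l\ge1$. Put $D=A'\cup B'$ and
$h=\lfloor\delta l\rfloor$. Let $D_0\subset D$ carry the $h$ largest of the
numbers $|r_j|$, $j\in D$, and let $\pi$ be a permutation of $D$ which sends
$D_0$ into $A'$. Define
\[
 r'=r-P_Dr+\pi(P_{D_0}r)+P_{B'}x\in x+E_A.
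\]
The set $D\setminus D_0$ contains at least $l-h$ points of $A'$. By
\eqref{eq:t}, and since $lt\le\|r\|_1$,
\[
 \|r'\|_1\le\|r\|_1-(l-h)t+lt\le(1+\delta)\|r\|_1.
\]
The vector $r'-\pi r=P_{B'}x-\pi(P_{D\setminus D_0}r)$ lies in $E_D$, and its
coordinates have modulus at most $t+\|r\|_1/(h+1)\le2\|r\|_1/(\delta l)$. By
\eqref{eq:signs}, $N(r'-\pi r)\le4K_p\|r\|_1/\delta$. As $N(\pi r)=N(r)$, we
conclude that
\[
 \|r'\|^p\le\big((1+\delta)^p+\theta(4K_p/\delta)^p\big)\|r\|^p.
\]
Choose $\delta<\varepsilon$ and then $\theta$ small enough.
\end{proof}

\begin{proposition}\label{prop:notqg}
The canonical basis of $X$ is not quasi-greedy.
\end{proposition}

\begin{proof}
Fix $k$ and write $d=d_k$, $T=T_k$. Take disjoint sets $A_1,\dots,A_{2d}$ with
$|A_j|=2^{jT}$, and let
\[
 x=\sum_{j=1}^du_{A_j}-\sum_{j=d+1}^{2d}u_{A_j}.
\]
Then $\|x\|_1=2d$ and
\[
 F_{i,s}(x)=\sum_{j=1}^d\big(v_i(s-jT)-v_i(s-jT-dT)\big).
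\]
If $i\le k$, the period of $v_i$ divides $dT$, and so $F_{i,s}(x)=0$. If $i>k$,
all the arguments lie in an interval of length less than $2dT\le T_i$. Then
$F_{i,s}(x)$ has at most three nonzero entries, and
$\|F_{i,s}(x)\|_{p_i}\le6d$. Thus $Q(x)\le3d$.

The set $G=A_1\cup\dots\cup A_d$ is greedy for $x$, and
$F_{k,0}(x-P_Gx)=-(1,\dots,1)$. Therefore
$Q(x-P_Gx)\ge\frac12d^{1+1/k}=2^{k-1}d$, and $k$ is arbitrary.
\end{proof}

\section{A space with large greedy remainders}\label{sec:large}

Semi-greedy systems which are not total exist even in Banach spaces \cite{BL}.
Our second space behaves like such a system on long ranges of scales, and it
recovers totality on the remaining ranges. A weak Lorentz quasi-norm was
combined with sums of coordinates outside greedy sets in \cite{AABB}, and the
functional below is a weighted relative of that construction.

Fix $\beta$ and $(\delta_m)$ as in Theorem~\ref{thm:C}(2). We construct integers
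$1=s_1<2m_1<s_2<2m_2<\cdots$ and a continuous function $\psi$ on $[1,\infty)$,
with $\psi(1)=1$, as follows. On $[s_k,2m_k]$ the function $\psi(s)$ is
proportional to $s^{1-\beta}$, and on $[2m_k,s_{k+1}]$ it is proportional to
$s^{1+1/(k+1)}$. We choose first $m_k$ and then $s_{k+1}$ so large that
\begin{equation}\label{eq:choice}
 \psi(2m_k)\le\frac{m_k^{1-\beta}}{k\delta_{m_k}},\qquad
 \psi(s_{k+1})\ge ks_{k+1}.
\end{equation}
For $1\le j\le n$ and every $\eta>0$,
\begin{equation}\label{eq:psi}
 (n/j)^{1-\beta}\le\psi(n)/\psi(j)
 \le\min\{(n/j)^{3/2},K_\eta(n/j)^{1+\eta}\}.
\end{equation}
In particular, $\psi(2n)\le3\psi(n)$.

Let $V=c_0\oplus\F$. For $z=(x,s)\in V$, write $z_n=x_n$ and $S(z)=s$, and
embed $c_{00}$ in $V$ by $y\mapsto(y,\sum_ny_n)$. The norms
$\nu_n(z)=\max\{\sum_{i\le n}z_i\da,|S(z)|\}$ are all equivalent to the norm
$\nu_1$ of $V$. Define
\begin{gather*}
 b_n(z)=\inf\{\nu_n(z-y):y\in c_{00},\ |\supp y|<n\},\\
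 Q(z)=\sup_n\frac{\psi(n)}nb_n(z),\qquad \|z\|_\psi=\sup_n\psi(n)z_n\da.
\end{gather*}
We have $Q\ge\nu_1$ and $Q(e_n)=1$. Since $b_n(z)\ge nz_{2n-1}\da$, we also have
$\|z\|_\psi\le3Q(z)$. Taking $y=0$ for $n\le2l$ and $y=d$ for $n>2l$, we get
\begin{equation}\label{eq:balanced}
 Q(d)\le\psi(2l)\|d\|_\infty
 \qquad(d\in c_{00},\ |\supp d|\le2l,\ S(d)=0).
\end{equation}

\begin{proposition}\label{prop:space2}
The set $Y=\{z\in V:Q(z)<\infty\}$ is a quasi-Banach space under $Q$, and it has
an equivalent $p$-norm for every $0<p<1$. The canonical vectors form a basis of
their closed span $X$ in $Y$, permutations act isometrically on $X$, and
$\limsup_m\mathbf g_m/(\delta_mm^\beta)=\infty$.
\end{proposition}

\begin{proof}
Fix $p<1$ and put $\eta=1/p-1$. Let $Q(z)\le1$ and $1\le j\le n$. Choose $y$
with $|\supp y|<j$ and $\nu_j(z-y)\le2j/\psi(j)$. For $i>2j$ we have
$(z-y)_i\da\le z_{\lceil i/2\rceil}\da\le9/\psi(i)$. By \eqref{eq:psi},
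\begin{equation}\label{eq:approx}
 \nu_n(z-y)\le\frac{4j}{\psi(j)}+\sum_{2j<i\le n}\frac9{\psi(i)}
 \le K\Big(\frac nj\Big)^\eta\frac n{\psi(n)},
\end{equation}
where $K$ depends only on $p$ and $\psi$. Now consider a finite sum
$z=\sum_i\lambda_iz^i$ with $Q(z^i)\le1$, $\lambda_i>0$ and
$\sum_i\lambda_i^p=1$. Apply \eqref{eq:approx} to $z^i$ with
$j_i=\lceil\lambda_i^pn\rceil$. Since $\sum_i(j_i-1)<n$,
\[
 \frac{\psi(n)}nb_n(z)\le K\sum_i\lambda_i^{1-p\eta}=K.
\]
Hence $Y$ is a vector space and $Q$ is equivalent to its $p$-envelope. Each
$b_n$ is continuous on $V$, so $Q$ is lower semicontinuous and $Y$ is complete.

If all the coordinates of $z\in Y$ vanish and $|\supp y|<n$, then
\[
 \nu_n(z-y)=\max\{\|y\|_1,|S(z)-S(y)|\}\ge|S(z)|/2.
\]
As $\psi(n)/n$ is unbounded, $S(z)=0$. Thus the coordinates separate points and
we have a basis. Permutation invariance is clear.

Finally, let $A,B$ be disjoint with $|A|=|B|=m$. Then
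$Q(\one_A-\one_B)\le\psi(2m)$, whereas $Q(\one_B)\ge m$. So
$\mathbf g_m\ge m/\psi(2m)$, and \eqref{eq:choice} completes the proof.
\end{proof}

\begin{proposition}\label{prop:sg2}
Let $C=3$ or $C>(1+2\beta)\beta^{-\beta}$. Then $X$ has an equivalent
permutation invariant quasi-norm for which $\Csg\le C$.
\end{proposition}

\begin{proof}
We shall find $K$ such that every configuration admits a vector $r'\in x+E_A$
and a permutation $\pi$ with
\begin{equation}\label{eq:goal}
 \|r'\|_\psi\le C\|r\|_\psi,\qquad Q(r'-\pi r)\le K\|r\|_\psi.
\end{equation}
This suffices. Indeed, let $N$ be the $\frac12$-envelope of $Q$ and put
$\|z\|=\max\{\|z\|_\psi,\theta N(z)\}$. Then
$\theta N(r')\le(1+\sqrt{\theta K})^2\|r\|\le C\|r\|$ if $\theta$ is small.

We may assume that $l\ge1$ and $\|r\|_\psi=1$. Write $\omega=1/\psi$. By
\eqref{eq:t}, $|x_j|\le\omega(l)$ outside $A$, and $r$ has a greedy set of
cardinality $l$ inside $A\cup B$. Enumerate $A'=\{a_1,\dots,a_l\}$ and choose a
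permutation $\pi$ of $A\cup B$ such that $f=\pi r$ satisfies
$|f_{a_i}|=r_i\da\le\omega(i)$ for $i\le l$. Given $0\le h\le l$ and scalars
$c_1,\dots,c_h$ with $|c_i|\le(C-1)\omega(i)$, define $r'\in x+E_A$ by
\[
 r'_{a_i}=f_{a_i}+c_i\quad(i\le h),\qquad r'_{a_i}=0\quad(h<i\le l),
\]
with $r'=x$ on $B'$ and $r'=f$ elsewhere.

Outside $A'$, the $i$th largest modulus of a coordinate of $r'$ is at most
$\omega(\max\{i,l\})$. By \eqref{eq:psi}, this is at most
$(1+h/l)^{3/2}\omega(h+i)$. Listing these coordinates after
$r'_{a_1},\dots,r'_{a_h}$, we obtain
\begin{equation}\label{eq:weak}
 \|r'\|_\psi\le\max\{C,(1+h/l)^{3/2}\}.
\end{equation}
The vector $d=r'-f$ is supported in $A'\cup B'$, and $S(d)=\sum_ic_i-\Delta$,
where
\[
 \Delta=\sum_{h<i\le l}f_{a_i}+\sum_{j\in B'}(f_j-x_j),\qquad
 |\Delta|\le\sum_{h<i\le l}\omega(i)+2l\omega(l).
\]

If $C=3$, take $h=l$ and $c_i=\Delta/l$. Then $S(d)=0$ and
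$\|d\|_\infty\le2\omega(l)$. Hence \eqref{eq:weak} and \eqref{eq:balanced} give
\eqref{eq:goal} with $K=6$.

Suppose now that $C>(1+2\beta)\beta^{-\beta}$. Then $C>(1+\beta)^{3/2}$, and
there is $0<\gamma<\beta$ such that
\[
 (C-1)(\beta^\beta-\gamma^\beta)>1-\beta^\beta+2\beta.
\]
For large $l$, take $h=\lfloor\beta l\rfloor$ and $\kappa=\omega(h)h^{1-\beta}$.
By \eqref{eq:psi}, $\omega(i)\ge\kappa i^{\beta-1}$ for $i\le h$, and
$\omega(i)\le\kappa i^{\beta-1}$ for $i\ge h$. Comparing sums with integrals,
as $l\to\infty$,
\[
 |\Delta|\le\frac{\kappa l^\beta}\beta\big(1-\beta^\beta+2\beta+o(1)\big),\qquad
 \sum_{\gamma l<i\le h}\omega(i)\ge
 \frac{\kappa l^\beta}\beta\big(\beta^\beta-\gamma^\beta-o(1)\big).
\]
So there is $l_0$, depending only on $C,\beta,\gamma$, such that for $l\ge l_0$
we can choose the $c_i$ with sum $\Delta$ and with $c_i=0$ for $i\le\gamma l$.
Then $S(d)=0$ and $\|d\|_\infty\le(C+1)\gamma^{-3/2}\omega(l)$, and
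\eqref{eq:goal} follows as before. For $l<l_0$, take $h=0$. In that case $d$ has
fewer than $2l_0$ nonzero coordinates, each of modulus at most $2$, and
\eqref{eq:goal} holds again.
\end{proof}

\section{Chebyshev approximation and balanced transfers}\label{sec:transfer}

From now on, $(e_n)$ is an arbitrary basis of a quasi-Banach space
$(X,\|\cdot\|)$, and $N$ is an equivalent $p$-norm. The constant $\Csg$ refers
to $\|\cdot\|$. Put
\[
 \varphi(m)=\inf\{N(r):r\in c_{00},\ r_m\da\ge1\},\qquad
 \|x\|_\varphi=\sup_m\varphi(m)x_m\da.
\]
The function $\varphi$ is positive and nondecreasing. By density,
$\|x\|_\varphi\le N(x)$ on $X$.

In this section and the next one, the basis is semi-greedy. Hence, if $A$ is
greedy for $r+y$ and $y\in c_{00}$ has $|\supp y|\le|A|$, there is $z\in E_A$
with
\begin{equation}\label{eq:transfer}
 N(y-z)\lesssim N(r).
\end{equation}

\begin{lemma}\label{lem:ramsey}
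We have $\varphi(2m)\lesssim\varphi(m)$. Moreover, every infinite subset of
$\N$ contains infinite sets $M_0\supset M_1\supset\cdots$ such that
\begin{align}
 N(\one_B-\one_{B'})&\lesssim\varphi(|B|)
   &&(B,B'\subset M_k,\ 1\le|B|=|B'|\le2^k),\label{eq:pairs}\\
 N(v-S(v)u_D)&\lesssim\varphi(|D|)\|v\|_\infty
   &&(D\subset M_k,\ 1\le|D|\le2^k,\ v\in E_D).\label{eq:flat}
\end{align}
\end{lemma}

\begin{proof}
Fix $m$. Choose $r\in c_{00}$ with $r_m\da\ge1$ and $N(r)\le2\varphi(m)$, and a
greedy set $A$ of $r$ with $|A|=m$. If $|B|=m$ and $B\cap\supp r=\emptyset$,
then $A$ is greedy for $r+\one_B$. By \eqref{eq:transfer}, there is $z_B\in E_A$
with $N(\one_B-z_B)\lesssim\varphi(m)$. The vectors $z_B$ form a bounded subset
of the finite-dimensional space $E_A$. Split it into finitely many pieces of
$N$-diameter at most $\varphi(m)$. By Ramsey's theorem, every infinite set has
an infinite subset on which all the $z_B$ lie in one piece. On that subset,
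$N(\one_B-\one_{B'})\lesssim\varphi(m)$. Taking $B$ and $B'$ disjoint proves the
doubling estimate. Repeating the extraction for $m=1,2,\dots$ proves
\eqref{eq:pairs}.

For \eqref{eq:flat}, it is enough to bound the supremum $\Gamma<\infty$ of
$N(v)$ over real $v\in E_D$ with $S(v)=0$ and $\|v\|_\infty\le1$. A real vector
with sum zero can be rounded, up or down in each coordinate, to an integer
vector with sum zero. Round $2v$ to $w$ and then $w/2$ to $w'$. Both $w'$ and
$w-w'$ have entries in $\{-1,0,1\}$ and sum zero, so \eqref{eq:pairs} applies to
them. Since $2v=w'+(w-w')+(2v-w)$, we get
$2^p\Gamma^p\le K\varphi(|D|)^p+\Gamma^p$. Thus $\Gamma\lesssim\varphi(|D|)$.
\end{proof}

We fix such sets $M_k$.

\begin{lemma}\label{lem:far}
Let $1\le m\le2^k$. Suppose that either
\begin{enumerate}
\item[(a)] $y\in c_{00}$, $|\supp y|\le m$ and $R=\varphi(m)\|y\|_\infty$, or
\item[(b)] $y=P_Gx$, where $G$ is greedy for $x\in c_{00}$, $|G|=m$ and $R=N(x)$.
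\end{enumerate}
Then, for every $A\subset M_k$ with $|A|=m$ and $\min A$ large enough, there is
$z_A\in E_A$ such that $N(y-z_A)\lesssim R$ and $\|z_A\|_\varphi\lesssim R$.
\end{lemma}

\begin{proof}
Take disjoint sets $A,\tilde A\subset M_k$ of cardinality $m$ beyond the
supports of the given vectors. Let $d=t(\one_A-\one_{\tilde A})$, where
$t=\|y\|_\infty$ in case (a) and $t=x_m\da$ in case (b). By \eqref{eq:pairs},
$N(d)\lesssim R$. The set $A$ is greedy for $d+y$ in case (a), and for $(d+x)-y$
in case (b). Now \eqref{eq:transfer} gives $z_A$. As $y$ and $z_A$ have disjoint
supports, $\|z_A\|_\varphi\le N(y-z_A)$.
\end{proof}

\section{Growth of the Lebesgue constants}\label{sec:growth}

Choose $D_k\subset M_k$ with $|D_k|=2^k$, and put
\[
 \rho_k=1+\frac{N(\one_{D_k})}{\varphi(2^k)}.
\]
These numbers compare positive blocks with balanced ones. They control the
greedy algorithm on the whole basis.

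\begin{lemma}\label{lem:lebesgue}
If $m<2^k$, then $\mathbf L_m^p\lesssim\sum_{i=0}^k(k-i+1)\rho_i^p$.
\end{lemma}

\begin{proof}
If $v$ is supported on at most $2^i$ points of $M_i$, then \eqref{eq:flat} and
\eqref{eq:pairs} give
\begin{equation}\label{eq:rho}
 N(v)\lesssim\rho_i\varphi(2^i)\|v\|_\infty.
\end{equation}
Any $z\in c_{00}$ with $|\supp z|<2^{k+1}$ splits as $\sum_{i\le k}z^i$, where
$z^i$ carries the coordinates of rank in $[2^i,2^{i+1})$. Each $z^i$ has at most
$2^i$ terms and $\varphi(2^i)\|z^i\|_\infty\le\|z\|_\varphi$. If
$\supp z\subset M_k$, it follows that
$N(z)^p\lesssim\|z\|_\varphi^p\sum_{i\le k}\rho_i^p$. For a general $z$, we
first move $z^i$ to $M_i$ by Lemma~\ref{lem:far}(a). This yields
$N(z^i)^p\lesssim\|z\|_\varphi^p\sum_{j\le i}\rho_j^p$, and hence
\begin{equation}\label{eq:general}
 N(z)^p\lesssim\|z\|_\varphi^p\sum_{i=0}^k(k-i+1)\rho_i^p.
\end{equation}
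For a configuration with $|A|\le m$, we have
$x-P_Ax=r-P_{A\cup B}r+P_{B'}x$. By \eqref{eq:t}, the last two vectors have
$\|\cdot\|_\varphi$ at most $\|r\|_\varphi\le N(r)$. Apply \eqref{eq:general} to
each of them.
\end{proof}

\begin{proposition}\label{prop:sublinear}
We have $\mathbf L_m=o(m)$. If $\varphi$ is bounded, the basis is equivalent to
the canonical basis of $c_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lebesgue}, the first assertion follows from $\rho_k=o(2^k)$.
Write $u_k=u_{D_k}$. Splitting $D_{k+1}$ into halves and using \eqref{eq:pairs},
we get
\[
 N(u_{k+1}-u_k)\lesssim2^{-k}\varphi(2^k).
\]
If $\varphi$ is unbounded, dominated convergence gives
\[
 (2^{-k}\rho_k)^p\lesssim
 \sum_{i=0}^k2^{-ip}\Big(\frac{\varphi(2^i)}{\varphi(2^k)}\Big)^p
 \longrightarrow0.
\]
If $\varphi$ is bounded, $(u_k)$ converges in $X$. Every coordinate of the limit
is zero, so the limit is zero by totality. Thus $N(u_k)\lesssim2^{-k}$ and
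$(\rho_k)$ is bounded. Now \eqref{eq:rho} and Lemma~\ref{lem:far}(a) give
$N(y)\lesssim\|y\|_\infty$ on $c_{00}$.
\end{proof}

To obtain a power saving, we take an almost extremal greedy sum and overwrite
its lower half with coefficients of the opposite sign. The Chebyshev approximant
has to compensate for this on the upper half, and so it produces another large
greedy sum.

\begin{proposition}\label{prop:power}
If $0<\beta<1$ and $\Csg<2^{\beta+1}-1$, then $\mathbf L_m=O(m^\beta)$.
\end{proposition}

\begin{proof}
Consider the finite numbers
\[
 \mu_k=\sup\Big\{\frac{N(P_Gr)}{|G|^\beta}:r\in c_{00},\ \|r\|\le1,\
 \emptyset\ne G\subset D_k,\ G\text{ greedy for }r\Big\}.
\]
Testing with $\one_{D_k}-\one_B$, where $B\subset M_k\setminus D_k$ and
$|B|=2^k$, gives $\rho_k\lesssim1+\mu_k2^{k\beta}$. By
Lemma~\ref{lem:lebesgue}, it suffices to show that $(\mu_k)$ is bounded.

Suppose that $\mu_k\to\infty$ along a subsequence, to which all limits below
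refer. Choose $r$ and $G$ as above with $N(P_Gr)=(1+o(1))\mu_k|G|^\beta$. Since
$N(P_Gr)\lesssim|G|^{1/p}$, we have $|G|\to\infty$. Discarding a smallest
coordinate from $G$ if necessary, we may assume that $|G|=2l$. Put
$Z=\mu_kl^\beta\to\infty$ and $u=u_G$. Write $a\equiv b$ if $N(a-b)=o(Z)$. If
$a\equiv b$ and $N(a)=O(Z)$, then $N(b)=N(a)+o(Z)$. By \eqref{eq:flat} and the
doubling of $\varphi$,
\begin{equation}\label{eq:equiv}
 v\equiv S(v)u\qquad\text{if }v\in E_G,\ \|v\|_\infty=O(1/\varphi(l)).
\end{equation}

Fix an integer $L\ge1$, and let $G_0\subset G$ be a greedy set of $r$ with
$|G_0|=\lceil l/L\rceil$. Then $N(P_{G_0}r)\le(L^{-\beta}+o(1))Z$. By doubling,
\eqref{eq:equiv} applies to $P_{G\setminus G_0}r$. Since $L$ is arbitrary, the
$N$-distance from $P_Gr$ to $\F u$ is $o(Z)$. After multiplying $r$ by a
unimodular scalar, we thus have $s\ge0$ with
\[
 P_Gr\equiv su,\qquad sN(u)=(2^\beta+o(1))Z.
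\]

Let $A\subset G$ be greedy for $r$ with $|A|=l$. Put $B=G\setminus A$ and
$t=r_l\da\lesssim1/\varphi(l)$. By \eqref{eq:equiv},
$P_Ar\equiv(s-S(P_Br))u$. Since $N(P_Ar)\le Z$ and $|S(P_Br)|\le lt$,
\[
 ltN(u)\ge(2^\beta-1-o(1))Z.
\]
The set $A$ is greedy for $x=r-P_Br-t\one_B$, and $\sigma_l(x)\le1$. Hence there
is $r'\in x+E_A$ with $\|r'\|\le\Csg+o(1)$. The set $A_1=\{j\in A:|r'_j|>t\}$ is
greedy for $r'$, possibly empty. Writing $|A_1|=\tau l$, we obtain
\[
 N(P_{A_1}r')\le(\Csg+o(1))\tau^\beta Z.
\]
On the other hand, $P_Ar'-t\one_B-P_Gr=r'-r\equiv0$. By \eqref{eq:equiv},
\[
 P_{A_1}r'\equiv\big(s+lt-S(P_{A\setminus A_1}r')\big)u,
\]
and the scalar on the right has modulus at least $s+\tau lt$. Passing to a
further subsequence along which $\tau$ converges, we find $\tau\in[0,1]$ with
\[
 2^\beta+\tau(2^\beta-1)\le\Csg\tau^\beta.
\]
In particular, $\tau>0$. But $2^\beta-1\le\beta$ and
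$\tau^\beta\le1-\beta(1-\tau)$, so the left side is at least
$(2^{\beta+1}-1)\tau^\beta$. This contradicts the assumption on $\Csg$.
\end{proof}

\section{Recovery of almost greediness}\label{sec:ag}

We begin with the constant $1$. Its special feature is that the semi-greedy
inequality can be iterated without leaving a fixed ball.

\begin{proposition}\label{prop:one}
If $\Csg=1$, the basis is almost greedy.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:sublinear}, we may assume that $\varphi$ is unbounded.
For $R>0$, let $\mathcal R=\{r\in c_{00}:\|r\|<R\}$. For each $s>0$, the number
of coordinates of modulus at least $s$ is bounded on $\mathcal R$. The
hypothesis gives the following rule.
\begin{itemize}
\item[$(*)$] If $(x,A,r,B)$ is a configuration and $r\in\mathcal R$, then some
element of $\mathcal R$ coincides with $x$ outside $A$.
\end{itemize}

We first prove that
\begin{equation}\label{eq:dem}
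 N(v)\lesssim\varphi(m)\|v\|_\infty\qquad(v\in c_{00},\ |\supp v|\le m).
\end{equation}
Write $\Lambda(r)=\{j:|r_j|\ge1\}$. Choose $R\lesssim\varphi(m)$ such that
$n=\max_{r\in\mathcal R}|\Lambda(r)|\ge m$, and let $\mathcal R_0$ be the set
where this maximum is attained. Let $r\in\mathcal R_0$, let $B$ be disjoint from
$\Lambda(r)$ with $|B|=n$, and let $\zeta$ be a choice of signs on $B$. By
$(*)$, some $r'\in\mathcal R$ coincides with $r-P_Br+\one_{\zeta B}$ outside
$\Lambda(r)$. Maximality forces $\Lambda(r')=B$. We say that $r'$ is obtained by
\emph{moving} $r$ to $(B,\zeta)$.

Now fix any $B$ with $|B|=n$, signs $\zeta$, and $0<\delta<1$. A move to a
distant set shows that there are $r\in\mathcal R_0$ with
$\Lambda(r)\cap B=\emptyset$. Among them, choose one which maximizes
\[
 \nu(r)=|\{j\notin B:|r_j|\ge\delta\}|,
\]
and put $A=\Lambda(r)$. Move $r$ to $(B,\pm\zeta)$, obtaining $r^\pm$. Then move
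$r^\pm$ to a set disjoint from $B\cup\supp r$. The resulting vector competes
with $r$, and its value of $\nu$ is $\nu(r)+|\{j\in A:|r_j^\pm|\ge\delta\}|$.
Therefore $\|P_Ar^\pm\|_\infty<\delta$. Since
\[
 r^+-r^-=2\cdot\one_{\zeta B}+P_A(r^+-r^-),
\]
we get $N(\one_{\zeta B})\lesssim R+\delta n^{1/p}$. Letting $\delta\to0$ and
using \eqref{eq:signs} proves \eqref{eq:dem}. In particular, the basis is
democratic.

Next, let $G\ne\emptyset$ be greedy for $f\in c_{00}$. We may assume that
$t=\min_{j\in G}|f_j|>0$. Take $R=2\|f\|$ and consider the vectors in
$\mathcal R$ of the form
\[
 r=f-P_Gf+w+t\one_F,\qquad w\in E_G,\quad F\cap\supp f=\emptyset.
\]
The vector $f$ is one of them. Choose one with $|F|$ maximal. Suppose that
$|w_j|=\|w\|_\infty>t$, and take $i\notin F\cup\supp f$. Then $\{j\}$ is greedy
for $r+te_i$, and $(*)$ produces a vector of the same form with $F\cup\{i\}$.
This is impossible, so $\|w\|_\infty\le t$. By \eqref{eq:dem},
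$N(w)\lesssim t\varphi(|G|)\le N(f)$ and $N(t\one_F)\lesssim N(r)$. Hence
$N(f-P_Gf)\lesssim N(f)$, and the basis is quasi-greedy.
\end{proof}

\begin{proposition}\label{prop:renorm}
An almost greedy basis has $\Csg=1$ for some equivalent quasi-norm.
\end{proposition}

\begin{proof}
We recall a standard estimate: $\|v\|\lesssim\|f\|$ if $|\supp v|\le m$ and
$\|v\|_\infty\le s:=f_m\da$. By density we may take $f\in c_{00}$. Let $D$ be a
distant set of cardinality $m$. Almost greediness applied to $f$ and to
$f+s\one_D$ gives $\|s\one_D\|\lesssim\|f\|$. Applied to $v+s\one_D$, it gives
$\|v\|\lesssim\|s\one_D\|$.

For $f\in X$, let $\mathcal O(f)$ consist of all $r\in X$ for which there are a
greedy set $G$ of $f$ and a set $F$ such that
\[
 |F|\le|G|,\qquad r=f-P_Gf\text{ outside }F,\qquad
 \|r\|_\infty\le\min_{j\in G}|f_j|.
\]
We allow $G=\emptyset$, with $\min\emptyset=\infty$, so $f\in\mathcal O(f)$. The
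preceding estimate and quasi-greediness give $\|r\|\lesssim\|f\|$ for
$r\in\mathcal O(f)$. Hence
\[
 \|r\|_0=\inf\{\|f\|:r\in\mathcal O(f)\}
\]
is an equivalent quasi-norm.

Take a configuration with $l\ge1$, and let $t$ be as in \eqref{eq:t}. If $t=0$,
then $x\in E_A$ and there is nothing to prove. Let $t>0$ and $r\in\mathcal O(f)$,
with associated sets $G,F$. It suffices to find $r'\in\mathcal O(f)\cap(x+E_A)$.
Put
\[
 G'=G\cup\{j:|f_j|>t\}\cup(A'\setminus F),\qquad F'=(F\setminus A)\cup B',
\]
and let $r'$ equal $f-P_{G'}f$ on $A$ and $x$ outside $A$. The set
$A'\setminus F$ does not meet $G$, and $|f_j|=|r_j|\ge t$ on it. Also,
$t\le\|r\|_\infty\le\min_{j\in G}|f_j|$. Thus $G'$ is greedy for $f$, and
\[
 \|r'\|_\infty\le t\le\min_{j\in G'}|f_j|,\qquad
 |F'|\le|F|+|A'\setminus F|\le|G'|.
\]
If $j\notin A\cup F'$, then $r'_j=x_j=r_j=(f-P_Gf)_j$. This has modulus at most
$t$, so $j\notin G'\setminus G$. Hence $r'=f-P_{G'}f$ outside $F'$, as required.
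\end{proof}

The last argument is modelled on the separation property of Berasategui and
Lassalle \cite{BL}, with finite rank operators in place of functionals.

\begin{proposition}\label{prop:finite}
Under either hypothesis of Theorem~\ref{thm:B}(2), a semi-greedy basis is almost
greedy.
\end{proposition}

\begin{proof}
It is enough to prove $N(y)\lesssim R$ for $y$ and $R$ as in
Lemma~\ref{lem:far}. Case (a) then gives democracy, and case (b) gives
quasi-greediness.

If some subsequence is basic, choose the sets $M_k$ inside it. Take distant sets
$A,\tilde A\subset M_k$ of cardinality $m$, with $A$ preceding $\tilde A$ in the
order of the basic sequence. Then
$N(z_A)\lesssim N(z_A-z_{\tilde A})\lesssim R$, and so $N(y)\lesssim R$.

Now suppose that $X$ is finitely normed by $(T_i)$. We add the functionals
$e_n^*$ to this family and take $N(x)=\sup_i\|T_ix\|$. Then $Jx=(T_ix)_i$ embeds
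$X$ in the $\ell_\infty$-sum $W$ of the target spaces. Let $\mathcal U$ be a
free ultrafilter on $\N$ containing every $M_k$, and define $\xi\in W$ by
$\xi_i=\lim_{n,\mathcal U}T_ie_n$. If $\xi=Jx$, all the coordinates of $x$
vanish. So either $\xi=0$ or $\dist(\xi,JX)>0$. In both cases,
\begin{equation}\label{eq:line}
 N(y)\lesssim\|Jy-s\xi\|_W\qquad(y\in X,\ s\in\F).
\end{equation}

Given a finite set $I$ of indices, choose $A$ in Lemma~\ref{lem:far} so that
$\|T_ie_n-\xi_i\|\le m^{-1/p}$ for $n\in A$ and $i\in I$. The coordinates of
$z_A$ are $O(R)$. Thus $s=S(z_A)$ satisfies $|s|\lesssim mR$ and
$\|T_iy-s\xi_i\|\lesssim R$ for $i\in I$, with constants independent of $I$. By
compactness, a single $s$ works for all $i$. Now \eqref{eq:line} gives
$N(y)\lesssim R$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}]
Theorem~\ref{thm:B} consists of Propositions~\ref{prop:one}, \ref{prop:renorm}
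and~\ref{prop:finite}. Parts (1) and (2) of Theorem~\ref{thm:A} follow from
Propositions~\ref{prop:space1}, \ref{prop:sg1} and~\ref{prop:notqg}. Part (3)
and the failure of local convexity then follow from Theorem~\ref{thm:B}(2).
Propositions~\ref{prop:sublinear} and~\ref{prop:power} prove
Theorem~\ref{thm:C}(1), and Propositions~\ref{prop:space2} and~\ref{prop:sg2}
prove Theorem~\ref{thm:C}(2).
\end{proof}

\section{Further remarks}\label{sec:further}

\begin{remark}\label{rem:exponent}
Let $b(C)$ be the infimum of all $\beta>0$ such that $\mathbf L_m=O(m^\beta)$
for every basis with $\Csg\le C$. Our results show that $b(C)=0$ exactly when
$C=1$, and that $b(C)=1$ exactly when $C\ge3$. Since
$(1+2\beta)\beta^{-\beta}=1+(1+o(1))\beta\log(1/\beta)$ as $\beta\to0$, there is
$c>0$ such that, for $C>1$ close to $1$,
\[
 \frac{c\,(C-1)}{\log(1/(C-1))}\le b(C)\le\log_2\frac{C+1}2.
\]
The exact value of $b(C)$ for $1<C<3$ is left open.
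\end{remark}

\begin{remark}
The constant $1+\varepsilon$ in Theorem~\ref{thm:A} is obtained with a $p$-norm.
The constants in Propositions~\ref{prop:sg2} and~\ref{prop:renorm} refer to
quasi-norms, and we do not claim that they are attained with a prescribed
$p$-norm. The restrictions in Theorems~\ref{thm:B} and~\ref{thm:C}(1) hold for
all quasi-norms, continuous or not.
\end{remark}

\end{document}
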